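# List embedding on convex point sets is exactly as hard as Set Cover

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An instance of C-GLPSE consists of an $n$-vertex graph $G$, a set of $s$ points in convex position, given in counterclockwise order, and a list $L(v)$ of points for each vertex $v$. A *realization* is a planar straight-line drawing that places every $v$ on a point of $L(v)$. The task is to find one or to report that none exists. Let $\Delta$ be the maximum degree, $c$ the number of components, and $\ell$ the largest list size.

### Previous results

Frati et al. [2] proved NP-completeness for *2-colored trees*. Here vertices and points are red or blue, and $L(v)$ is the set of points with the color of $v$.

Depian, Dorfer, Klemz, Pfretzschner and Schlipf [1, Section 3.2] solve C-GLPSE for **connected** graphs in time $O(\Delta!\,n\ell s)$, and in time $O(n\ell s)$ if a combinatorial embedding is prescribed. They prove NP-hardness for matchings and ask for the complexity of the prescribed-embedding problem parameterized by $c$. I know of no later improvement.

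The Exponential Time Hypothesis (see [3]) and the bounded-width Set Cover Conjecture [5, 6] have recently been refuted, and I use neither. The benchmark here is unrestricted Set Cover: can a universe of $u$ elements be covered by at most $t$ of $m$ given sets? The best known running time is $2^u(u+m)^{O(1)}$. Koana and Kumabe [3] show that $2^{o(u)}(u+m)^{O(1)}$ is possible if and only if FPT = W[1]. The Log-Set Cover Conjecture [7], which remains open [5], implies that the base 2 is optimal.

### New results

**Theorem 1.** C-GLPSE can be solved deterministically within the following time bounds.

| | free embedding | prescribed embedding |
|---|---|---|
| connected graphs | $O(2^{\Delta}ns)$ | $O(ns)$ |
| all graphs, in polynomial space | $2^{\Delta+c}s^{O(1)}$ | $2^{c}s^{O(1)}$ |

The first row improves both running times of [1]. The second removes the connectivity assumption and answers the question above.

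The *exponent* of a problem with parameter $p$ and input length $N$ is the infimum of all $\alpha\ge0$ for which it has a deterministic $2^{\alpha p}N^{O(1)}$-time algorithm. The degree of the polynomial may depend on $\alpha$. Let $\sigma\le1$ be the exponent of Set Cover with parameter $u$.

**Theorem 2.** Each of the following problems has exponent exactly $\sigma$.

- **(P1)** C-GLPSE on connected graphs, with parameter $\Delta$.
- **(P2)** Its restriction to 2-colored trees with $n=s$ and at most one vertex of degree above 3.
- **(P3)** C-GLPSE with a prescribed embedding, with parameter $c$.
- **(P4)** Its restriction to one path plus isolated vertices.
- **(P5)** Job Interval Selection, with parameter $k$: given $k$ finite sets of intervals, choose one interval from each so that the chosen intervals are disjoint.

Moreover, general C-GLPSE with parameter $\max(\Delta,c)$ has exponent at least $2\sigma$.

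This theorem is unconditional. It shows that the base 2 in $2^\Delta$, or in $2^c$, can be lowered if and only if it can be lowered for Set Cover. Under the Log-Set Cover Conjecture all bases in Theorem 1 are optimal, and $2^{\Delta+c}$ cannot be replaced by $(4-\varepsilon)^{\max(\Delta,c)}$.

**Theorem 3.** Each of (P1)–(P5) has a $2^{o(p)}N^{O(1)}$-time algorithm if and only if FPT = W[1].

As in [3], $o(p)$ means $p/g(p)$ for a computable, positive, nondecreasing, unbounded $g$.

The main difficulty is the lower bound for $\Delta$. The direct reduction from Set Cover spends $\Theta(\log m)$ neighbors of a central vertex on each chosen set, which destroys the exponent. Section 5 instead encodes the whole cover in the *order* of $\delta u$ neighbors, for any fixed $\delta>0$.

Logarithms are binary, and $H$ is the binary entropy function. For $0<\beta\le1/2$, a $u$-set has at most $2^{H(\beta)u}$ subsets of size at most $\beta u$, and $H(\beta)\le\beta\log(e/\beta)$.

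## 2. Noncrossing orders

On a convex point set, two edges cross exactly when their four endpoints alternate. Call a linear or cyclic vertex order *noncrossing* if no two edges alternate. We use two standard facts.

**(A)** In a noncrossing order, two disjoint connected vertex sets do not alternate: there is no pattern $a,b,a',b'$ with $a,a'$ in one set and $b,b'$ in the other. Otherwise an $a$–$a'$ path would cross a $b$–$b'$ path. In particular, a connected set with connected complement is a cyclic interval.

**(B)** The noncrossing cyclic orders of a 2-connected outerplanar graph are the two orientations of its outer cycle.

We may assume that $n\le s$, that $G$ is outerplanar, and that any prescribed embedding has all vertices on the outer face. Such an embedding amounts to an orientation of the outer cycle of each 2-connected block, together with a cyclic order of the blocks at each vertex. Blocks and outer cycles can be found in linear time; see [1].

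The following is the block decomposition of [1], written in terms of words. For sets of words, put
$$\operatorname{Perm}(\mathcal L_1,\dots,\mathcal L_d)=\bigcup_{\pi}\mathcal L_{\pi(1)}\cdots\mathcal L_{\pi(d)},$$
where $\pi$ ranges over all permutations. For $d=0$ this contains only the empty word.

For a block $B$ containing $v$, the *branch* $K(v,B)$ is the vertex set of the component of $G-v$ that contains $B-v$. Let $\mathcal P(v,B)$ be the set of orders $w$ of this branch for which $vw$ is noncrossing. If $B_1,\dots,B_d$ are the other blocks at $v$, put
$$\mathcal Q(v,B)=\operatorname{Perm}\bigl(\{v\},\mathcal P(v,B_1),\dots,\mathcal P(v,B_d)\bigr).$$
For a component $C$, let $\mathcal L(C)$ be its set of noncrossing linear orders.

**Lemma 4.** We have
$$\mathcal P(v,B)=\bigcup \mathcal Q(v_1,B)\cdots\mathcal Q(v_k,B),\tag{1}$$
where the union is over the one or two noncrossing orders $vv_1\cdots v_k$ of $B$. Also,
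$$\mathcal L(C)=\bigcup_{v\in C}v\cdot\operatorname{Perm}\bigl(\mathcal P(v,B):B\ni v\bigr).\tag{2}$$

*Proof.* Let $G'$ be induced by $K(v,B)\cup\{v\}$, and let $vw$ be a noncrossing order of $G'$. It restricts to a noncrossing order $vv_1\cdots v_k$ of $B$. Let $V_i$ consist of $v_i$ and its branches $K(v_i,B')$ with $B'\ne B$. The sets $V_i$ partition $K(v,B)$.

Each $V_i$, and each of these branches, is connected, avoids $v$, and has connected complement in $G'$. By (A), each is an interval of $w$. If $w'$ is the interval formed by $K(v_i,B')$, then the cyclic order on this branch and $v_i$ is $v_iw'$. Hence $w'\in\mathcal P(v_i,B')$. This proves one inclusion in (1).

Conversely, take $w$ from the right side. The edges of $G'$ are partitioned among $B$ and the graphs induced by the sets $K(v_i,B')\cup\{v_i\}$. Each of these graphs is noncrossing in $vw$. Two graphs attached at different vertices $v_i$ lie in disjoint intervals. Any other two share exactly one vertex $v_i$, and the cyclic order on their union is $v_i$, then the rest of one, then the rest of the other. So no two edges alternate.

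The same argument, applied to the branches at the first vertex, proves (2). ∎

These recurrences are well founded because the branches shrink. They involve $O(n)$ sets of words, all unions are disjoint, and every Perm has at most $\Delta$ arguments.

In a convex drawing, the rotation at a vertex is the cyclic order of its neighbors on the hull. A prescribed embedding is therefore enforced by three restrictions:

- In (1), use only the prescribed orientation.
- In $\mathcal Q(v,B)$, take the other blocks in their prescribed order after $B$, and insert the letter $v$ before, between or after them.
- In (2), use only the cyclic shifts of the prescribed block order.

## 3. Proof of Theorem 1

### Connected graphs

Assume $n\ge2$. Go around the hull twice, obtaining positions $1,\dots,2s$. For a set $\mathcal L$ of words, let $f_{\mathcal L}(p)$ be the least $q$ such that some word of $\mathcal L$ can be placed on increasing admissible positions in $(p,q]$. Put $f_{\mathcal L}(p)=\infty$ if there is no such $q$ or if $p=\infty$. These functions are nondecreasing, so
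$$f_{\mathcal L\mathcal L'}=f_{\mathcal L'}\circ f_{\mathcal L},\qquad f_{\mathcal L\cup\mathcal L'}=\min(f_{\mathcal L},f_{\mathcal L'}).$$
The table for a letter, a concatenation or a union takes time $O(s)$.

Choose a vertex $v_0$ lying in only one block $B_0$. A realization exists exactly when some $p\in L(v_0)\cap[1,s]$ satisfies $f_{\mathcal P(v_0,B_0)}(p)<p+s$. Evaluating this function uses (1) once per block, at total cost $O(ns)$. It also uses one set $\mathcal Q(v,B)=\operatorname{Perm}(\mathcal L_1,\dots,\mathcal L_d)$ for each $v\ne v_0$, where $d\le\deg v$.

For a free embedding, run for each $p$ the classical subset dynamic program (compare [8]):
$$g(\emptyset)=p,\qquad g(J)=\min_{i\in J}f_{\mathcal L_i}\bigl(g(J\setminus\{i\})\bigr).$$
Then $f_{\mathcal Q(v,B)}(p)=g([d])$. The total time is $O(s\sum_v2^\Delta\deg v)=O(2^\Delta ns)$.

For a prescribed embedding, let $\mathcal P_1,\dots,\mathcal P_{d-1}$ be the sets for the other blocks, in order. Compute the tables of the prefixes $\mathcal A_i=\mathcal P_1\cdots\mathcal P_i$ and of
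$$\mathcal A'_0=\{v\},\qquad \mathcal A'_i=\mathcal A'_{i-1}\mathcal P_i\cup\mathcal A_iv.$$
Then $\mathcal Q(v,B)=\mathcal A'_{d-1}$. This takes $O(\deg v)$ table operations, so the total time is $O(ns)$.

In both cases, tracing back the minima gives a realization.

### Arbitrary graphs

Number the points $1,\dots,s$. Give the components $C_1,\dots,C_c$ commuting variables $y_1,\dots,y_c$. Define polynomials $E[p,q]$ for $0\le p\le q\le s$, and strictly upper triangular matrices indexed by $0,\dots,s$, as follows:
$$M_v[p,q]=\sum_{x\in L(v)\cap(p,q]}E[x,q],\qquad M_{\mathcal L}=\sum_{v_1\cdots v_k\in\mathcal L}M_{v_1}\cdots M_{v_k},$$
$$E[p,q]=1+\sum_{i=1}^c y_i\,M_{\mathcal L(C_i)}[p,q].$$
This is a recursion on $q-p$.

**Lemma 5.** The monomial $\prod_i y_i^{\mu_i}$ occurs in $E[p,q]$ if and only if the disjoint union of $\mu_i$ copies of each $C_i$ has a realization in $(p,q]$. Copies inherit their lists and any prescribed embedding.

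*Proof.* Use induction on $q-p$. The constant term represents the empty graph. Every other term arises from

- an order $v_1\cdots v_k\in\mathcal L(C_i)$,
- integers $p<x_1\le p_1<x_2\le\dots<x_k\le p_k=q$ with $x_j\in L(v_j)$, and
- one term of each $E[x_j,p_j]$.

Place $v_j$ on $x_j$ and fill $(x_j,p_j]$ by induction. This creates no crossing.

Conversely, take a realization of a nonempty union. Let the component containing the first vertex occupy $x_1<\dots<x_k$. By (A), every other component lies in a single gap $(x_j,x_{j+1})$ or in $(x_k,q]$. Put $p_j=x_{j+1}-1$ for $j<k$, and apply induction to each gap. ∎

Surplus copies can be deleted. So $G$ is realizable exactly when some monomial of $E[0,s]$ contains every variable. We test this by inclusion–exclusion, as in [9]. The coefficients of these monomials sum to
$$\sum_{a\in\{0,1\}^c}(-1)^{c-\sum_i a_i}\,E[0,s](a).$$

For each $a$, evaluate the recursion in $s$ rounds. Round $j$ computes the entries with $q-p=j$. Longer entries do not affect these and may be set to zero. By Lemma 4, we need only matrix sums, matrix products, and the identity
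$$\sum_\pi A_{\pi(1)}\cdots A_{\pi(d)}=\sum_{J\subseteq[d]}(-1)^{d-|J|}\Bigl(\sum_{i\in J}A_i\Bigr)^d.\tag{3}$$
It holds because every product that misses an index cancels on the right. Here $d\le\Delta$.

A term in the full expansion of an entry of $E$ or $M_{\mathcal L}$ is specified by giving, for each used point, a vertex, a copy number and a gap end. There are thus at most $(s^3+1)^s$ terms, and all integers in the computation have polynomially many bits. The algorithm takes time $2^{\Delta+c}s^{O(1)}$ and polynomial space.

With a prescribed embedding, (3) is unnecessary and the time is $2^cs^{O(1)}$. In either case, a realization is found by shrinking the lists to singletons one at a time, using at most $ns$ decision calls. ∎

## 4. Reductions to Set Cover

A *monotone circuit* has constants $0,1$ and variables as inputs, and binary addition and multiplication gates. The problem *Full Monomial* asks whether the output of such a circuit in $k$ variables contains the monomial $y_1\cdots y_k$. The parameter is $k$.

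**Lemma 6.** There are polynomial-time Turing reductions, not increasing the parameter, from (P1) to (P5), and from (P5) and (P3) to Full Monomial.

*Proof.* In the algorithm for connected graphs, $f_{\mathcal Q(v,B)}(p)\le q$ holds exactly when one can choose disjoint intervals $(x_i,f_{\mathcal L_i}(x_i)]\subseteq(p,q]$ for $i\in[d]$. So $O(ns^2)$ calls to (P5), each with at most $\Delta$ jobs, replace the subset dynamic program.

For (P5), sorting lets us assume that all intervals are half-open with endpoints in $\{0,\dots,z\}$, where $z$ is linear in the input length. Let $A_i[p,q]$ be 1 if job $i$ has an interval inside $(p,q]$, and 0 otherwise. The instance is feasible exactly when entry $(0,z)$ of $(\sum_i y_iA_i)^k$ contains $y_1\cdots y_k$.

For (P3), Section 3 computes $E[0,s]$ by a monotone circuit of polynomial size. Apply Lemma 5. ∎

The next proof cuts a parse tree into pieces as Koana and Kumabe do [3, Section 2.1]. They assemble the pieces with a clique algorithm. We assemble them with Set Cover, in the spirit of [7].

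**Lemma 7.** Full Monomial has exponent at most $\sigma$.

*Proof.* A *parse tree* starts at a gate and follows one input of every addition and both inputs of every multiplication. The monomials at the gate are the nonzero products of the leaves of its parse trees.

Fix an integer $b\ge4$ and assume $k\ge b$. Suppose the output has a parse tree for $y_1\cdots y_k$. Process it bottom-up. Select a node if more than $k/b$ of its variable leaves lie below no previously selected node. Also select the root. Cutting above the selected nodes gives at most $b$ pieces. Each has at most $2k/b$ variable leaves, since nodes have at most two children.

Guess the rooted tree of pieces, the top gate $g_i$ of each piece $i$, and its number $k_i\le2k/b$ of variable leaves. Require that $\sum_i k_i=k$ and that the root gate be the output. For fixed $b$ there are polynomially many guesses.

Let $\mathcal F_i$ consist of the $k_i$-sets $X$ for which $g_i$ has a partial parse tree with exactly these leaves: each variable of $X$ once, any number of 1s, and one unexpanded gate $g_j$ for each child $j$ of $i$. By substitution, the full monomial occurs if and only if, for some guess, there are sets $X_i\in\mathcal F_i$ that partition the variables.

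To compute $\mathcal F_i$, store at every gate the attainable pairs $(X,J)$, where $|X|\le2k/b$ and $J$ is a set of children of $i$. Input 1 has $(\emptyset,\emptyset)$, and input $y$ has $(\{y\},\emptyset)$. Addition merges two lists, and multiplication combines disjoint pairs. Gate $g_j$ also receives $(\emptyset,\{j\})$. This takes time $2^{2H(2/b)k}N^{O(1)}$.

Now add a new element $e_i$ for each piece. Ask whether the variables and the new elements can be covered by sets $X\cup\{e_i\}$ with $X\in\mathcal F_i$, using at most as many sets as there are pieces. Such a cover takes exactly one set per piece. Since $\sum_i k_i=k$, it is a partition.

This instance has at most $k+b$ elements and $b\,2^{H(2/b)k}$ sets. A $2^{\alpha u}N^{a}$-time algorithm for Set Cover therefore solves Full Monomial in time $2^{(\alpha+(a+2)H(2/b))k}N^{O(1)}$. Let $b\to\infty$. ∎

## 5. Reductions from Set Cover

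We pass through an auxiliary problem.

> **Prefix Cover.** The input is a nonempty set $U$ of size $u$, positive integers $w_1,\dots,w_r$ with sum $\Lambda$, and an explicit table of sets $D(0),\dots,D(\Lambda)\subseteq U$. Can the weights be ordered so that the sets $D(W)$, taken over all prefix sums $W$ including $0$, cover $U$? The parameter is $u+r$.

### Storing a cover in an ordering

The next lemma gives a write-once memory code in the sense of Rivest and Shamir [10]. What matters here is that it stores independent messages at all scales simultaneously. Let $\lambda(j)$ be the largest power of two dividing $j$.

**Lemma 8.** Let $q$ be a power of two and $Y=\{0,\dots,q-1\}$. There is a polynomial-time map assigning to each nonempty $P\subsetneq Y$ a word $\operatorname{dec}(P)\in\{0,1\}^{\lambda(|P|)}$, with the following property. For any words $z_j\in\{0,1\}^{\lambda(j)}$, $0<j<q$, some ordering of $Y$ satisfies $\operatorname{dec}(P_j)=z_j$ for all $j$, where $P_j$ is the set of its first $j$ elements.

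*Proof.* Put $\lambda=\lambda(|P|)$. For $0\le a<\lambda$, bit $a$ of $\operatorname{dec}(P)$ is 1 exactly when $P$ has more elements congruent to $a+\lambda$ than to $a$, modulo $2\lambda$.

A *$\lambda$-transversal* is a set with exactly one element in each residue class modulo $\lambda$. For $\lambda=q,q/2,\dots,1$ we build successively finer ordered partitions of $Y$ into $\lambda$-transversals. We start with the single part $Y$.

Given the partition $T_1,T_2,\dots$ into $2\lambda$-transversals, replace each $T_i$ by two consecutive parts. Put $j=(2i-1)\lambda$. For each $a<\lambda$, the first part receives the element of $T_i$ congruent to $a+\lambda z_j[a]$ modulo $2\lambda$. The second part receives the remaining elements. Both parts are $\lambda$-transversals.

In the final ordering, $P_j$ consists of $T_1,\dots,T_{i-1}$ and the first part of $T_i$. The sets $T_1,\dots,T_{i-1}$ contribute equally to all classes modulo $2\lambda$. Hence $\operatorname{dec}(P_j)=z_j$. ∎

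**Lemma 9.** Fix $\delta=2^{-d}$ with $d\ge1$ an integer. In time $2^{\delta u}(u+m)^{O(1)}$, a Set Cover instance with sufficiently large $u$ can be turned into polynomially many Prefix Cover instances on the same universe. Each has $r\le\delta u$ and $\Lambda<2^{\delta u}$. The original instance is positive if and only if at least one of them is.

*Proof.* Assume $t\le u$. For $i\ge1$ put
$$x_i=d+i+1,\qquad \beta_i=\frac{2^{-x_i}}{4x_i}.$$
Then $H(\beta_i)\le\beta_i\bigl(x_i+\log(4ex_i)\bigr)\le2^{-x_i}$. Since the harmonic series diverges, there is a constant $h$ with
$$\sum_{i=1}^h2^{i-1}\beta_i=\frac{\delta}{16}\sum_{i=1}^h\frac1{d+i+1}\ge2.\tag{4}$$
Put $\gamma=\beta_h/2$. Let $q$ be the power of two in $(\delta u/2,\delta u]$. For large $u$ we have $q\ge2^h$.

For $1\le i\le h$, a *slot of level $i$* is an odd multiple $j<q$ of $q/2^i$. There are $2^{i-1}$ such slots. Give each the *capacity* $\beta_iu$.

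*Construction.* Guess a subfamily of $t_0\le1/\gamma$ input sets and a budget $t_j\ge0$ for every slot, with $t_0+\sum_jt_j\le t$. As $h$ and $\gamma$ are constants, there are polynomially many guesses.

For a slot $j$ of level $i$, let $\mathcal F_j$ consist of all $X\subseteq U$ with $|X|\le\beta_iu$ that can be covered by at most $t_j$ input sets. It contains $\emptyset$, and
$$\log|\mathcal F_j|\le H(\beta_i)u\le\frac{\delta u}{2^{i+1}}\le\frac q{2^i}=\lambda(j).$$
So we can fix a surjection $\varphi_j:\{0,1\}^{\lambda(j)}\to\mathcal F_j$. The families are computed by the usual Set Cover dynamic program, restricted to the at most $2^{q/2}$ subsets of size at most $\beta_1u$.

Take the weights $2^0,\dots,2^{q-1}$. Let $D(0)$ be the union of the guessed sets. For every $P\subseteq Y$ whose size is a slot, put
$$D\Bigl(\sum_{y\in P}2^y\Bigr)=\varphi_{|P|}(\operatorname{dec}(P)).$$
All other table entries are empty.

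*Soundness.* An ordering has exactly one prefix of each size. It therefore collects $D(0)$ and one member of each $\mathcal F_j$. Their union can be covered by at most $t_0+\sum_jt_j\le t$ input sets.

*Completeness.* Take a cover by at most $t$ sets. Partition $U$ by assigning each element to one of these sets containing it. Fewer than $1/\gamma$ parts are larger than $\gamma u$. Guess the sets of these parts.

Put the other parts into slots one at a time, respecting the capacities. If some part fitted nowhere, every slot would be more than half full, because every capacity is at least $2\gamma u$. By (4), more than $u$ elements would already be placed, which is impossible.

Let $t_j$ be the number of parts in slot $j$, and let $X_j\in\mathcal F_j$ be their union. Choose $z_j$ with $\varphi_j(z_j)=X_j$, and choose $z_j$ arbitrarily when $j$ is not a slot. Lemma 8 gives an ordering that collects every $X_j$. ∎

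Thus a $2^{\alpha p}N^a$-time algorithm for Prefix Cover, with $a\ge1$, gives $\sigma\le\alpha(1+\delta)+a\delta$. Letting $\delta\to0$ shows that **Prefix Cover has exponent at least $\sigma$**.

### Two-colored trees

**Lemma 10.** Prefix Cover reduces in polynomial time to (P2), with $\Delta=u+r+2$.

*Proof.* Let $U=[u]$. Write 1 for blue and 0 for red.

*Points.* For $X\subseteq U$ define the word
$$\omega(X)=1^{3u}\,0\,\pi_1\,0\,\pi_2\cdots0\,\pi_u\,0,$$
where the *pair* $\pi_x$ is $10$ if $x\in X$ and $01$ otherwise. Its length is $6u+1$. For $0\le p<u+(u+1)\Lambda$, *cell $p$* is the word $\omega\bigl(D(\lfloor p/(u+1)\rfloor)\bigr)$. The colors around the hull are
$$1^{3u+1}\,0\,1^{3u+1},$$
followed by all cells in order.

*Gadgets.* The tree $F$ has a *spine*, which is a path of $3u$ blue vertices followed by red vertices $\rho_1,\dots,\rho_{u+1}$. For each $x\le u$, a path consisting of one red and one blue vertex hangs from $\rho_x$.

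We can draw $F$ on any cell. Put the spine, in order, on the points outside the pairs. Put the path hanging from $\rho_x$ on $\pi_x$. Neither order of its two vertices creates a crossing.

Obtain $F_x$ from $F$ by deleting the path hanging from $\rho_x$ and subdividing $\rho_x\rho_{x+1}$ with a blue vertex followed by a red vertex. If $x\in X$, then $F_x$ can be drawn on $\omega(X)$ in the same way.

*The tree.* Take a red center with the following *legs*:

- two *guards*, each a blue path on $3u+1$ vertices, attached by an endpoint;
- the *test leg* $F_x$ for every $x\in U$;
- for every $i$, a *long leg* of weight $w_i$, made of $(u+1)w_i$ copies of $F$ whose spines are concatenated.

Test legs and long legs are attached to the center by their last spine vertex. We have $n=s$, the center has degree $u+r+2$, and all other degrees are at most 3.

Suppose the test legs and long legs are laid on the cells consecutively, in some order. Consider a test leg preceded by $e$ test legs and by long legs of total weight $W$. It occupies cell $e+(u+1)W$. Since $e<u$,
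$$\text{this cell is }\omega(D(W)).\tag{5}$$

*Completeness.* Given a solution of Prefix Cover, order the long legs accordingly. Insert each $F_x$ at a prefix sum $W$ with $x\in D(W)$. By (5), all these legs can be drawn on their cells. Put the guards and the center on the initial word. Each leg is attached at an end of its interval, so the edges at the center create no crossing.

*Soundness.* Consider a realization. All points are used, so by (A) both sides of every tree edge occupy arcs of consecutive points. In particular, every leg does.

Only two maximal blue runs can hold a guard. Their lengths are $3u+1$ and $6u+1$, so each holds exactly one. The arc between the guards that contains the initial red point has at most $3u+1$ points. Every other leg has at least $6u+1$ vertices. So this arc consists of the center alone.

The remaining legs therefore occupy exactly the cells. Their sizes are multiples of $6u+1$, so each occupies whole cells. By (5), $F_x$ lies on a cell $\omega(D(W))$, where $W$ is a prefix sum for the order of the long legs.

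The edge between the two subdivision vertices of $F_x$ cuts off a subtree with $3u+3x-1$ vertices, of which $3u+x$ are blue. This subtree occupies an interval of the cell, starting at an offset $o\le3u-3x+2<3u$. Compared with the prefix of the same length, the interval loses $o$ blue points and gains at most $o$. So the prefix has at least $3u+x$ blue points.

This prefix ends with the first letter of $\pi_x$, and it has exactly $3u+x-1$ blue points before that letter. Hence $\pi_x=10$, that is, $x\in D(W)$. The order of the long legs solves Prefix Cover. ∎

### Disconnected graphs

**Lemma 11.** Set Cover reduces in polynomial time to (P4), with $c=u+1$.

*Proof.* Let the sets be $S_1,\dots,S_m$, and assume $t\le u$. An *incidence* is a pair $(j,x)$ with $x\in S_j$. Two points $a,b$ divide the hull into two arcs, both read from $a$ to $b$.

The first arc has one point per incidence, in lexicographic order. The second arc has $t$ consecutive groups. Each group has one point per incidence, ordered by decreasing $j$ and, for equal $j$, by increasing $x$.

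The path starts with a vertex fixed at $a$, continues with one vertex per incidence in lexicographic order, and ends with a vertex fixed at $b$. An incidence vertex may use any of the $t+1$ points of its incidence. For each element $x$, add an isolated vertex that may use the points $(j,x)$ of the first arc.

The path is noncrossing exactly when its vertices occur in path order along each arc. Indeed, an inversion would make an initial subpath alternate with a disjoint final subpath, contradicting (A). Without inversions, every initial subpath is a cyclic interval among the path vertices, so no two edges cross.

Consequently, the vertices placed in any one group all have the same index $j$. The path thus frees points of at most $t$ sets on the first arc. The isolated vertices force these sets to cover the universe.

Conversely, given a cover with indices $j_1<j_2<\cdots$, put the vertices of $S_{j_i}$ in group $i$. Put all other incidence vertices on the first arc. Every isolated vertex then has a free point. ∎

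**Lemma 12.** For any $u_1+u_2=u$, Prefix Cover reduces in polynomial time to C-GLPSE with $\Delta\le u_1+2r$ and $c=u_2+1$.

*Proof.* Start with a point reserved for a center. Follow it by gaps $0,\dots,\Lambda$, with one *anchor* point between any two consecutive gaps. Every gap has $u$ *spare* points.

For each $i$, take a path with $w_i$ anchor vertices and $u$ spare vertices between any two consecutive anchor vertices. Join both ends to the center, using a single edge if $w_i=1$. Anchor vertices may use all anchor points, and spare vertices all spare points.

For each $x\in U$, add a vertex that may use the points of all gaps $W$ with $x\in D(W)$. Join $u_1$ of these vertices to the center and leave the others isolated.

In any realization, the paths use all $\Lambda$ anchors. By (A) and (B), path $i$ uses $w_i$ consecutive anchors and fills every gap between them. So the gaps left free are exactly the prefix sums of some ordering of the weights.

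Conversely, every ordering can be drawn in this way. A leaf or an isolated vertex in a free gap creates no crossing, and each gap has room for all elements. ∎

## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Write $\le$ for comparison of exponents. Lemmas 9, 10, 6 and 7 give
$$\text{Set Cover}\le\text{Prefix Cover}\le\text{(P2)}\le\text{(P1)}\le\text{(P5)}\le\text{Full Monomial}\le\text{Set Cover}.$$
A path with isolated vertices has only one combinatorial embedding. So Lemmas 11 and 6 give
$$\text{Set Cover}\le\text{(P4)}\le\text{(P3)}\le\text{Full Monomial}.$$
All these exponents therefore equal $\sigma$.

Finally, apply Lemma 9 and then Lemma 12 with $u_1=\lfloor u/2\rfloor$. The resulting instances have length $2^{O(\delta u)}u^{O(1)}$ and satisfy $\max(\Delta,c)\le(1/2+2\delta)u+2$. Letting $\delta\to0$, a $2^{\alpha\max(\Delta,c)}N^{O(1)}$-time algorithm gives $\sigma\le\alpha/2$. ∎

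*Proof of Theorem 3.* We use three known results.

1. If FPT = W[1], then a multilinear monomial of degree $k$ in the output of a monotone circuit of size $N$ can be detected in time $2^{o(k)}N^{O(1)}$ [3, Theorem 1.2].
2. $k$-Clique on $\nu$ vertices reduces in polynomial time to Set Cover with $u=O(k^2\log\nu)$ and $t=k+\binom k2$ ([4]; see [3, proof of Proposition 3.2]).
3. If $k$-Clique reduces in polynomial time to a problem with parameter $p=O(k^2\log\nu)$, then a $2^{o(p)}N^{O(1)}$-time algorithm for that problem implies FPT = W[1] [3, Lemma 3.1].

If FPT = W[1], the first result and Lemma 6 give the claimed algorithms.

For the converse, take the Set Cover instance from the second result, with sets $S_0,\dots,S_{m-1}$ and $m\ge2$. Lemma 11 and the third result settle (P4) and (P3).

For the other problems, put $b=\lceil\log m\rceil$ and $K=t2^b$. Take $t$ batches of weights. Each batch consists of $K+2^0,\dots,K+2^{b-1}$ and $b$ copies of $K$. Put
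$$D\bigl((2i+1)bK+i(2^b-1)+z\bigr)=S_z\qquad(0\le i<t,\ 0\le z<m),$$
and leave all other entries empty.

A sum of $j$ weights lies in $[jK,(j+1)K)$. So every ordering collects at most one set for each $i$. Conversely, any $t$ sets can be collected. Use the batches consecutively, and begin the batch for $S_z$ with $b$ weights of sum $bK+z$.

This is a polynomial-time reduction to Prefix Cover with parameter $u+2bt=O(k^2\log\nu)$. Lemma 10 and the third result settle (P2) and (P1). Lemma 6 then settles (P5). ∎

The value of $\sigma$ itself remains open. For the joint parameter $\Delta+c$, the results place the exponent in $[\sigma,1]$, which determines it when $\sigma=1$.

## References

1. T. Depian, J. Dorfer, B. Klemz, M. Pfretzschner, L. Schlipf. Point set embeddability with list constraints. arXiv:2607.24182, 2026.
2. F. Frati, M. Glisse, W. J. Lenhart, G. Liotta, T. Mchedlidze, R. I. Nishat. Point-set embeddability of 2-colored trees. In *Graph Drawing*, Springer, 2013, 291–302.
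3. T. Koana, S. Kumabe. On problems exactly as hard as FPT = W[1]. arXiv:2612.10657, 2026.
4. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
5. L. Chen, Y. Mao, G. Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.
6. T. Koana, S. Kumabe, J. Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.
7. R. Krauthgamer, O. Trabelsi. The Set Cover Conjecture and subgraph isomorphism with a tree pattern. arXiv:1711.08041; STACS 2019.
8. R. van Bevern, M. Mnich, R. Niedermeier, M. Weller. Interval scheduling and colorful independent sets. arXiv:1402.0851, 2014.
9. J. Nederlof. Fast polynomial-space algorithms using inclusion-exclusion. *Algorithmica* 65 (2013), 868–884.
10. R. L. Rivest, A. Shamir. How to reuse a "write-once" memory. *Information and Control* 55 (1982), 1–19.
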